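\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\mathsf{T}}

\title{A short proof of the skew Hamming set-pair bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that words $a_1,b_1,\ldots,a_m,b_m$ of a common length satisfy $\dist(a_i,b_i)>t$ for all $i$ and $\dist(a_i,b_j)\leq t$ for all $i<j$. Answering a question of Alon, Jin, and Sudakov, Gao and Zhao showed that $m\leq 2^{t+1}$, which is best possible. We give a simpler proof that uses only ranks and determinants. Each word is replaced by a symmetric matrix of order $t+1$ in characteristic two, and the bound $2^{t+1}$ arises as the number of its principal minors.
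\end{abstract}

\section{Introduction and background}

\subsection{Set-pair inequalities}

Throughout, $[r]$ stands for $\{1,\ldots,r\}$. Consider pairs of disjoint sets $(A_1,B_1),\ldots,(A_m,B_m)$ with $|A_i|=p$ and $|B_i|=q$. Bollob\'as \cite{Bollobas} showed that if $A_i$ meets $B_j$ for all $i\neq j$, then
\begin{equation}
  m\leq\binom{p+q}{p}.
  \label{eq:bollobas}
\end{equation}
By work of Lov\'asz, Frankl, and Kalai \cite{Lovasz,Frankl,Kalai}, it is enough to impose the hypothesis for $i<j$; this is the \emph{skew} form of the theorem. F\"uredi \cite{Furedi} added a threshold $c$. If the conditions on intersections are replaced by $|A_i\cap B_i|\leq c$ for all $i$ and $|A_i\cap B_j|>c$ for $i<j$, where $0\leq c\leq\min(p,q)$, then $m\leq\binom{p+q-2c}{p-c}$.

\subsection{The problem in Hamming space}

For words $x,y\in X^n$ over an alphabet $X$, let $\dist(x,y)$ count the positions $k$ with $x_k\neq y_k$. Motivated by a question from learning theory \cite{RST}, Alon, Jin, and Sudakov \cite{AJS} determined the Helly number of Hamming balls of radius $t$. They did so by proving that $m\leq 2^{t+1}$ whenever
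\[
  \dist(a_i,b_i)\geq t+1\quad(i\in[m]),
  \qquad
  \dist(a_i,b_j)\leq t\quad(i\neq j),
\]
and they raised the question of whether $i\neq j$ can be relaxed to $i<j$. In that skew setting, F\"uredi's theorem yields only $m\leq\binom{2t+2}{t+1}$.

Gao and Zhao \cite{GZ} settled the question, and their theorem has since been applied to Vietoris--Rips complexes of hypercubes \cite{Selvaraja}. Theirs is the only earlier proof we know. It encodes a word as a product of $n$ elements of the algebra $K[e_1,\ldots,e_{t+1}]/(e_1^2,\ldots,e_{t+1}^2)$ in characteristic two, and pairs two words by taking the top coefficient of the product of their encodings. A square-zero identity collapses that product, its top coefficient is expanded as a sum of permanents, and a comparison of monomials shows that the sum does not cancel.

\subsection{Our contribution}

We encode a word \emph{linearly}, as a symmetric matrix of order $t+1$, and pair two words by taking the determinant of the sum of their matrices. This removes the auxiliary algebra, the square-zero calculation, and the expansion over sets of coordinates. The pairing vanishes on close words because Hamming distance is the rank of a diagonal matrix, and one substitution shows that it is nonzero on distant words. The only computation left is the usual expansion of the determinant of a sum, in which the non-principal minors cancel in pairs.

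The use of characteristic two and of indeterminate coefficients is taken from \cite{GZ}, and our kernel is a determinantal form of theirs (Remark~\ref{rem:comparison}). The closing triangular argument, also used there, is the standard one for skew inequalities \cite{Lovasz,Frankl}. The expansion of the determinant of a sum is classical \cite{Marcus}. Determinants of the kind used here, and the spaces spanned by their minors, occur in algorithmic work of Brand and Pratt \cite{BrandPratt}. The special behavior of principal minors of symmetric matrices in characteristic two is known from the theory of the spin representation \cite{Gow,GeemenMarrani}. The proof below does not depend on any of these papers.

\section{Statement and sharpness}

\begin{definition}
Fix integers $n>t\geq 0$ and an alphabet $X$, finite or infinite. A sequence $((a_i,b_i))_{i=1}^m$ of pairs of words in $X^n$ is a \emph{skew Hamming set-pair system at threshold $t$} if
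\[
  \dist(a_i,b_i)\geq t+1\quad(1\leq i\leq m),
  \qquad
  \dist(a_i,b_j)\leq t\quad(1\leq i<j\leq m).
\]
\end{definition}

\begin{theorem}[Gao and Zhao \cite{GZ}]
\label{thm:main}
Every skew Hamming set-pair system at threshold $t$ has $m\leq 2^{t+1}$ pairs. For every alphabet with at least two symbols, some system with $n=t+1$ has exactly $2^{t+1}$ pairs.
\end{theorem}

\begin{proof}[\textbf{Sharpness}]
We recall the standard example \cite{RST,AJS,GZ}. Let $a_i$ run through all $2^{t+1}$ words of length $t+1$ in two fixed symbols, and obtain $b_i$ from $a_i$ by interchanging the symbols. Then $a_i$ and $b_i$ differ everywhere. For $i\neq j$, the words $a_i$ and $a_j$ differ in some position, and $a_i$ agrees with $b_j$ there, so $\dist(a_i,b_j)\leq t$.
\end{proof}

\section{The symmetric-determinant kernel}

Put $d=t+1$. Regard $X$ as a subset of a field $F$ of characteristic two, for instance $F=\F_2(X)$ with the symbols as indeterminates. Let $Z$ be a $d\times n$ matrix of new indeterminates. To each word $x\in X^n$ assign the symmetric $d\times d$ matrix
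\[
  S(x)=Z\diag(x_1,\ldots,x_n)\,Z^{\tp}
\]
over the field $F(Z)$ of rational functions in the entries of $Z$.

\begin{lemma}[Distance]
\label{lem:distance}
For $a,b\in X^n$, we have $\det\bigl(S(a)+S(b)\bigr)\neq 0$ if and only if $\dist(a,b)\geq d$.
\end{lemma}

\begin{proof}
Since $1=-1$, we have $S(a)+S(b)=ZDZ^{\tp}$, where $D=\diag(a_1-b_1,\ldots,a_n-b_n)$ has rank $\dist(a,b)$. If this rank is less than $d$, then $ZDZ^{\tp}$ is singular. Otherwise, choose distinct $k_1,\ldots,k_d$ with $D_{k_rk_r}\neq 0$, and substitute the $k_r$th unit vector for the $r$th row of $Z$. This turns $ZDZ^{\tp}$ into the nonsingular matrix $\diag(D_{k_1k_1},\ldots,D_{k_dk_d})$, so the polynomial $\det(ZDZ^{\tp})$ is nonzero.
\end{proof}

For $I,J\subseteq[d]$ of equal size, let $U_{I,J}$ be the submatrix of $U$ with rows $I$ and columns $J$. Write $I^c=[d]\setminus I$. The empty determinant is $1$.

\begin{lemma}[Principal minors]
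\label{lem:minors}
If $U$ and $V$ are symmetric $d\times d$ matrices over a field of characteristic two, then
\[
  \det(U+V)=\sum_{I\subseteq[d]}\det U_{I,I}\,\det V_{I^c,I^c}.
\]
\end{lemma}

\begin{proof}
Signs play no role in characteristic two. Multiplying out the Leibniz formula, and grouping the permutations $\sigma$ of $[d]$ according to $J=\sigma(I)$, gives
\begin{equation}
  \det(U+V)
  =\sum_{I\subseteq[d]}\sum_{\sigma}\;\prod_{r\in I}U_{r,\sigma(r)}\prod_{r\in I^c}V_{r,\sigma(r)}
  =\sum_{|I|=|J|}\det U_{I,J}\,\det V_{I^c,J^c}.
  \label{eq:laplace}
\end{equation}
By symmetry, interchanging $I$ and $J$ transposes both submatrices. The terms $(I,J)$ and $(J,I)$ are therefore equal, and they cancel when $I\neq J$.
\end{proof}

\section{The triangular rank argument}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $M$ be the $m\times m$ matrix with entries
\[
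  M_{ij}=\det\bigl(S(a_i)+S(b_j)\bigr)
  =\sum_{I\subseteq[d]}\det S(a_i)_{I,I}\,\det S(b_j)_{I^c,I^c},
\]
where the second equality is Lemma~\ref{lem:minors}. By Lemma~\ref{lem:distance}, $M_{ii}\neq 0$ for all $i$ and $M_{ij}=0$ for $i<j$, so $M$ has rank $m$. Each summand on the right is a function of $i$ times a function of $j$, so $M$ is a sum of $2^d$ matrices of rank at most one. Hence $m\leq 2^d=2^{t+1}$.
\end{proof}

The proof is now complete; the remarks below only put it in context.

\begin{remark}
\label{rem:comparison}
The expansion \eqref{eq:laplace} has $\binom{2d}{d}$ terms, which is exactly the bound supplied by F\"uredi's theorem. The whole improvement to $2^d$ comes from the cancellation of $(I,J)$ against $(J,I)$. To compare with \cite{GZ}, let $Z_T$ consist of the columns of $Z$ indexed by $T$. The Cauchy--Binet formula gives
\[
  \det\bigl(S(a)+S(b)\bigr)=\sum_{T\subseteq[n],\,|T|=d}(\det Z_T)^2\prod_{k\in T}(a_k+b_k).
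\]
The kernel of Gao and Zhao is this sum with $\det Z_T$ in place of its square. Squaring the indeterminates thus turns their sum into a single determinant, which is why our proof never has to expand it over $T$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} contains the skew form of \eqref{eq:bollobas}, whose standard proof already needs general position and determinants. Indeed, take a skew system of $m$ pairs of disjoint sets of sizes $p$ and $q$, and put $d=p+q\geq 1$. Add all pairs $(I,[d]\setminus I)$ with $I\subseteq[d]$ and $|I|\neq p$. Sort the pairs by increasing size of the first set, keeping the given order among the original pairs, and view sets as binary words. Each pair is at distance $d$. If $(A,B)$ precedes $(A',B')$, then either $|A|+|B'|<d$, or $|A|+|B'|=d$ and $A$ meets $B'$. In both cases $\dist(A,B')<d$. The theorem gives $m+2^d-\binom{d}{p}\leq 2^d$, which is \eqref{eq:bollobas}.
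\end{remark}

\section*{Declaration on the use of generative AI}

This note, including its proofs, was written by an AI system.

\end{document}
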